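\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thrm}[lem]{Theorem}
\newtheorem{tm}{Theorem}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\Orb}{\mathcal O}
\newcommand{\hF}{\widehat F}

\begin{document}
\title{Characterizing slopes for hyperbolic L--space knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every slope $r\geq 8g$ is characterizing for a hyperbolic
L--space knot of genus $g$. A bound of this form was known for torus knots.
The proof combines Rasmussen's use of Fr{\o}yshov's inequality and the
Casson--Walker invariant with the pseudo-Anosov flow on the surgered manifold.
\end{abstract}
\maketitle

\section{Introduction}

For a knot $K\subset S^3$, write $K_r$ for the result of Dehn surgery with
slope $r=p/q$. The slope is \emph{characterizing} for $K$ if no other knot $K'$
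has $K'_r\cong K_r$. Kronheimer, Mrowka, Ozsv\'ath and Szab\'o proved that
all slopes are characterizing for the unknot \cite{KMOS}, and Lackenby proved
that every knot has some characterizing slopes \cite{La}. Integer slopes are
the most delicate: Baker and Motegi found hyperbolic knots for which infinitely
many integers are not characterizing \cite{BM}.

More is known about L--space knots. For a positive torus knot of genus $g$, Ni
and Zhang showed that all slopes beyond an explicit bound are characterizing
\cite{NZ}. McCoy made this bound linear in $g$ \cite{M1}, and Ni lowered it to
$4g+4$ \cite{N2}. Their arguments use the fact that the surgery is Seifert
fibered. McCoy has also shown that every L--space knot has infinitely many
characterizing integers \cite{M2}, but for a hyperbolic knot his threshold
depends on the geometry of the complement. This leaves open whether the genus
alone gives a threshold, as it does for torus knots. We show that it does, and
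that the dependence is again linear.

\begin{tm}\label{T}
If $K$ is a hyperbolic L--space knot, then every slope $r\geq 8g(K)$ is
characterizing for $K$.
\end{tm}

\noindent For example, every integer $p\geq 40$ is characterizing for the
$(-2,3,7)$ pretzel knot; McCoy's study of this knot gave $p\geq 441$
\cite{M3}. We do not know whether $8g$ can be replaced by $4g+4$, and we do not
treat satellite knots.

The starting point is the idea behind Rasmussen's bound on lens space surgeries
\cite{Ra}. Fr{\o}yshov's inequality bounds the Casson--Walker invariant of a
surgery in terms of the genus, and when the slope is large this leaves little
room for a second description of the same manifold. Rasmussen's second
description is as a lens space. Ours is as surgery on $K'$, and the conclusion
is that the two surgery cores are homologous. This is just what is needed to
apply the Milnor--Wood inequality to the circle action of Calegari--Dunfield
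\cite{CD} and Fenley \cite{Fe}. The last ingredient is a version for singular
surfaces of Gabai's bound on degeneracy slopes \cite{Ga2}.
Section~\ref{S:outline} reduces Theorem~\ref{T} to four propositions.
Section~\ref{S:torsion} compares the homology classes of the cores,
section~\ref{S:euler} deals with the circle action, and section~\ref{S:surf}
with singular surfaces.

The symbol $\cong$ denotes orientation preserving homeomorphism. An L--space
knot is a nontrivial knot with an L--space surgery of positive slope.

\section{Outline of proof}\label{S:outline}

Fix a hyperbolic L--space knot $K$ of genus $g$ and a slope $r=p/q\geq 8g$,
with $q>0$. The only L--space knot of genus one is the trefoil \cite{Gh}, so
$g\geq 2$ and $p\geq 16q$. Suppose that $Y=K_r=K'_r$.

Let $X$ be the exterior of $K$, let $G=\pi_1(X)$, and let
$P=\langle\mu,\lambda\rangle$ be the peripheral subgroup. The kernel $N$ of
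$G\to\pi_1(Y)$ is normally generated by $s=\mu^p\lambda^q$, and the image of
$P$ is generated by the core $\gamma$ of the surgery. The corresponding objects
for $K'$ carry primes.

\subsection{L--space knots}
Since $r\geq 2g-1$, the manifold $Y$ is an L--space \cite{OS2}, so $K'$ is an
L--space knot or the unknot. Such knots are fibered \cite{Gh,N1}. Write the
symmetrized Alexander polynomial as
\begin{equation}\label{E:alex}
\Delta(t)=1+(t-2+t^{-1})\sum_{i\in\Z}h_it^i .
\end{equation}
By \cite{OS1}, we have $h_{-i}=h_i$ and $h_i-h_{i+1}\in\{0,1\}$ for $i\geq 0$,
and $h_i>0$ exactly when $|i|<g$. The same holds for $K'$, with $g'$ in place
of $g$.

\subsection{Fr{\o}yshov's inequality and the Casson--Walker invariant}
The numbers $h_i$ satisfy the following analog of an inequality of
Fr{\o}yshov \cite{Fro}.

\begin{thrm}[Theorem 2.3 of \cite{Ra}]
For $|i|<g$ we have $h_i\leq\lceil (g-|i|)/2\rceil$.
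\end{thrm}

Let $\Sigma=\sum h_i=\Delta''(1)/2$. By the surgery formula \cite{Wa}, the
Casson--Walker invariant of $Y$ and the slope determine $\Sigma$. Hence
\begin{equation}\label{E:CW}
1\leq\Sigma'=\Sigma\leq \tfrac12\,g(g+1).
\end{equation}
In section~\ref{S:torsion} we deduce the following.

\begin{prop}\label{P:hom}
We have $\Delta'=\Delta$, so $g'=g$. Moreover $[\gamma']=\pm[\gamma]$ in
$H_1(Y)$.
\end{prop}

\noindent McCoy compares Alexander polynomials in a similar way in \cite{M1},
for surgeries which bound sharp four-manifolds.

\subsection{The flow}
Regard the fiber $F$ of $K$ as a closed surface $\overline F$ minus a point. The
monodromy is pseudo-Anosov, so $F$ has a singular flat metric with invariant
vertical and horizontal foliations. Let $\hF$ be the metric completion of the
universal cover of $F$. This is a CAT(0) space, and we call the added points
\emph{cusps}. The universal cover of $F$ is the orbit space of the lifted
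suspension flow, so $G$ acts on $\hF$ by locally affine maps preserving both
foliations. The cusp stabilizers are the conjugates of $P$.

The vertical rays leaving a cusp are ordered like the integers, and $P$ shifts
them by a homomorphism $\nu\colon P\to\Z$. The monodromy of an L--space knot is
right-veering. By results of Gabai \cite{Ga2} and Honda, Kazez and Mati\'c
\cite{HKM}, collected in section 2 of \cite{N2}, it follows that
\[
\nu(\mu)=1,\qquad \nu(\lambda)=-m,\qquad 2\leq m\leq 4g-2 .
\]
Therefore
\begin{equation}\label{E:n}
n:=\nu(s)=p-qm\geq 4g+2 .
\end{equation}

The suspension flow extends to a pseudo-Anosov flow on $Y$ in which $\gamma$ is
an orbit with $n$ prongs \cite{Fri}, and $Y$ is hyperbolic
\cite[Theorem 1.1]{N2}. The orbit space $\Orb$ of the flow on the universal
cover of $Y$ is a plane \cite{FM}, and $\Orb=\hF/N$. The images of the cusps
correspond to the lifts of $\gamma$; we call them \emph{core points}. Away from
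them, $\hF\to\Orb$ is a regular covering with group $N$. The stabilizer of a
point of $\Orb$ is either trivial or the infinite cyclic group generated by a
closed orbit. The next result is proved in section~\ref{S:euler}.

\begin{prop}\label{P:fix}
The element $\gamma'\in\pi_1(Y)$ fixes a point of $\Orb$.
\end{prop}

\subsection{Lifting the fiber}
Let $\iota\colon\pi_1(F')\to\pi_1(Y)$ be induced by inclusion. By a \emph{lift}
we mean a homomorphism $f\colon\pi_1(F')\to G$ which covers $\iota$ and has
$f(\lambda')=\lambda^{\pm1}$. The two propositions below are proved in
section~\ref{S:surf}.

\begin{prop}\label{P:exist}
After conjugating the map $G'\to\pi_1(Y)$, we have $\gamma'=\gamma^{\pm1}$, and
a lift exists.
\end{prop}

\begin{lem}\label{L:hyp}
The knot $K'$ is hyperbolic.
\end{lem}

\begin{proof}
The element $\mu$ is a power of $\gamma$ in $\pi_1(Y)$, and it rotates the $n$
vertical rays at the core point fixed by $\gamma$ through one step. So $\gamma$
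has no other fixed point in $\Orb$. Any root of $\gamma$ must then fix this
point, which shows that $\gamma$ is not a proper power. By
Proposition~\ref{P:exist}, neither is $\gamma'$.

As $Y$ is hyperbolic, $K'$ is not a torus knot. If it is a satellite, the
companion torus compresses in $Y$. By \cite{Ga1,Sc}, the surgery then turns the
solid torus containing $K'$ into another solid torus, in which $\gamma'$ is a
closed braid on at least two strands. This makes $\gamma'$ a proper power.
\end{proof}

\noindent Thus our hypotheses are symmetric in $K$ and $K'$.

\begin{prop}\label{P:unique}
Any two lifts are conjugate by a power of $s$.
\end{prop}

\subsection{Proof of the theorem}
Let $f$ be a lift, and choose $x\in P$ with the same image in $\pi_1(Y)$ as
$\mu'$. Then $a\mapsto x^{-1}f(\mu'a\mu'^{-1})x$ is also a lift. By
Proposition~\ref{P:unique}, it is equal to $f$ once we have multiplied $x$ by a
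suitable power of $s$. So $f$ extends to a homomorphism
\[
f\colon G'=\pi_1(F')\rtimes\langle\mu'\rangle\longrightarrow G,
\qquad f(\mu')=x .
\]

This homomorphism carries the commutator subgroup $\pi_1(F')$ into $\pi_1(F)$.
Since $f(\lambda')=\lambda^{\pm1}$, the restriction is induced by a proper map
of degree $\pm1$, and is therefore onto. Both groups are free of rank $2g$, so
it is an isomorphism. The class of $x$ in $H_1(X)$ is nonzero, because it
generates $H_1(Y)$. Hence $f$ embeds $G'$ in $G$ with some finite index $d$,
and $\operatorname{vol}X'=d\operatorname{vol}X$ by Mostow--Prasad rigidity.

Exchanging $K$ and $K'$, we see that $d=1$. So $X$ and $X'$ are homeomorphic,
and by \cite{GL}, $K'$ is $K$ or its mirror image. The mirror of an L--space
knot is not an L--space knot \cite{OS1}, so $K'=K$. \qed

\section{The torsion of the surgery}\label{S:torsion}

In this section we prove Proposition~\ref{P:hom}. Rasmussen extracts
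information from the Casson--Walker invariant by estimating Dedekind sums. We
use a single Fourier coefficient of the Reidemeister torsion for the same
purpose.

\subsection{Preliminaries}
Orient the cores so that $[\mu]=q[\gamma]$ and $[\mu']=q[\gamma']$ in
$H_1(Y)\cong\Z/p$, and write $[\gamma']=u[\gamma]$. Both meridians have
self-linking $-q/p$, so $u^2\equiv1\pmod p$. The torsion of $Y$ at a nontrivial
character $\chi$ of $H_1(Y)$ is
\begin{equation}\label{E:tor}
\frac{\Delta(\chi(\mu))}{(\chi(\mu)-1)(\chi(\gamma)-1)},
\end{equation}
up to a factor $\pm\chi(y)$, where the sign and $y\in H_1(Y)$ do not depend on
$\chi$ \cite{Tu}. The same formula holds for $K'$.

Put $\zeta=e^{2\pi i/p}$, $S(k)=|\sin(\pi k/p)|$ and $\theta=\pi/r$. Thus
$\theta\leq\pi/8g$ and $S(q)=\sin\theta$. By \eqref{E:alex},
\[
\Delta(\zeta^q)=1-4\sin^2\theta\sum_{|i|<g} h_i\cos 2i\theta .
\]
Each cosine is at least $1/\sqrt2$, and \eqref{E:CW} gives
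$4\theta^2\Sigma\leq 3\pi^2/64<1/2$. Hence
\begin{equation}\label{E:K}
\tfrac12<\Delta(\zeta^q)\leq 1-2\theta^2\Sigma .
\end{equation}

We have no bound on $g'$ yet, but \eqref{E:CW} still controls $\Delta'$. Since
$h'_i\geq h'_0-|i|$, we have $(h_0')^2\leq\Sigma\leq 3g^2/4$. The polynomial
$(1-t^{-1})\sum h'_it^i$ has $2h'_0$ nonzero coefficients, all $\pm1$. So for
every $k$,
\begin{equation}\label{E:K'}
1-4S(k)^2\Sigma\leq|\Delta'(\zeta^k)|\leq 1+4h'_0S(k).
\end{equation}

\subsection{Proof of Proposition~\ref{P:hom}}
Suppose that $u\not\equiv\pm1$. Reversing $\gamma'$ and $\mu'$ if necessary, we
may take $1<u\leq p/2$. Then $u^2\geq p+1$, so $u\geq5$. Choose $a\equiv uq$
with $|a|\leq p/2$. Evaluating \eqref{E:tor} for both knots at the character
with $\chi(\gamma)=\zeta$ gives
\begin{equation}\label{E:cmp}
\Delta(\zeta^q)=\kappa\,|\Delta'(\zeta^a)|,\qquad\text{where}\quad
\kappa=\frac{S(1)S(q)}{S(u)S(a)} .
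\end{equation}
By \eqref{E:K} and \eqref{E:K'},
\[
\tfrac12<\kappa+4h'_0\sin\theta\cdot\frac{S(1)}{S(u)} .
\]
Now $4h'_0\sin\theta\leq\pi\sqrt3/4<1.37$. Since $p\geq16$, we also have
\[
S(u)/S(1)\geq S(5)/S(1)=1+2\cos(2\pi/p)+2\cos(4\pi/p)>4.2 .
\]
So $\kappa>1/6$. On the other hand $\kappa\leq\pi^2q/(4u|a|)$, and it follows
that $u|a|<15q$. Thus $|ua-q|<16q\leq p$. But $ua\equiv u^2q\equiv q$, so in
fact $ua=q$.

It follows that $S(a)\leq\theta/5$ and that
$\kappa\geq(\sin\theta/\theta)^2\geq1-\theta^2/3$. Using \eqref{E:K},
\eqref{E:K'} and \eqref{E:cmp} once more, we obtain
\[
1-2\theta^2\Sigma\geq\Delta(\zeta^q)\geq
1-\theta^2\Bigl(\frac13+\frac{4\Sigma}{25}\Bigr),
\]
which is false because $\Sigma\geq1$. So we may assume that $u=1$.

Now \eqref{E:tor} shows that $\Delta'\mp t^j\Delta$ vanishes at the nontrivial
$p$th roots of unity, for some $j$ and some choice of sign. Its value at $1$ is
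then divisible by $p$, so $\Delta'\equiv t^j\Delta$ modulo $t^p-1$. Both
polynomials are real at $\zeta^q$, and $\Delta(\zeta^q)\neq0$, so $2j\equiv0$.
If $j\equiv p/2$, the reduction of $t^j\Delta$ has constant term zero, while
that of $\Delta'$ has odd constant term. So $j\equiv0$. Together with
$\Sigma'=\Sigma$, this gives
\[
\sum h'_it^i\equiv\sum h_it^i \pmod{t^p-1}.
\]
The coefficient of $t^g$ on the right is zero, so $h'_g=0$. Therefore
$g'\leq g$ and $h'_i=h_i$ for all $i$. \qed

\section{The Euler class}\label{S:euler}

We next prove Proposition~\ref{P:fix}. By \cite{Fe}, the plane $\Orb$ is the
interior of a closed disk $\overline\Orb$ on which $\pi_1(Y)$ acts, and the
rays of a singular leaf end at distinct points of the boundary circle. Let
$\rho$ be the action on this circle. Since $H^2(X)=0$, the induced action of
$G$ lifts to an action $\tilde\rho$ on $\R$. Let $T$ be its translation number,
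which is a homomorphism on $P$. Then $T(s)$ is an integer, and the Euler class
of $\rho$ is Poincar\'e dual to $\pm T(s)[\gamma]$. As $\lambda$ is a product
of $g$ commutators, the Milnor--Wood inequality \cite{Wo} says that
\begin{equation}\label{E:MW}
|T(\lambda)|\leq 2g-1 .
\end{equation}
Euler classes of such actions are also computed in \cite{BGH}. The sign of the
last term below is important for us, so we give the argument.

\begin{lem}\label{L:euler}
For a suitable orientation of the circle, $T(s)\equiv q(2g-1)+1\pmod p$.
\end{lem}

\begin{proof}
Let $x\in\Orb$ be the core point fixed by $P$. The action of $P$ near the
corresponding cusp extends to the universal cover of $\overline\Orb-x$. This
gives a second lift of $\rho|_P$, which shifts the endpoints of the vertical
rays from $x$ by $\nu$. There are $n$ such rays, so for a suitable orientation
its translation number is $\nu/n$. The two lifts differ by a homomorphism
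$P\to\Z$. Its value on $\lambda$ is, up to sign, the Euler number of the flat
circle bundle over $F$, relative to the section near the puncture given by the
rays from $x$.

For $z\in\Orb$, the space $\overline\Orb-z$ retracts both to the boundary
circle and to a small circle around $z$. This identifies the flat bundle over
$F$ with the unit tangent bundle, up to fiber homotopy, and the section with
the radial vector field. The relative Euler number is therefore $\pm\chi(F)$,
and
\[
T(\lambda)=\pm(2g-1)-m/n .
\]
By \eqref{E:MW} the sign is positive. Since $T(\mu)\in 1/n+\Z$, we get
\[
T(s)\equiv p/n+q(2g-1)-qm/n=q(2g-1)+1\pmod p. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:fix}]
Suppose $\gamma'$ has no fixed point in $\Orb$. By Brouwer's theorem it has one
on the boundary circle. Lift $\rho$ to an action of $G'$ on $\R$, with
translation number $T'$. The image of $P'$ in $\pi_1(Y)$ is generated by
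$\gamma'$, so $T'$ takes integer values on $P'$. Hence
$T'(s')\equiv qT'(\lambda')\pmod p$. Since $g'=g$, the Milnor--Wood inequality
gives $|T'(\lambda')|\leq2g-1$.

Both $T(s)[\gamma]$ and $T'(s')[\gamma']$ are dual to the Euler class of $\rho$
up to sign, and $[\gamma']=\pm[\gamma]$. By Lemma~\ref{L:euler}, $p$ divides one
of the numbers
\[
q\bigl(2g-1\pm T'(\lambda')\bigr)+1 .
\]
These lie between $1$ and $q(4g-2)+1<p$, a contradiction.
\end{proof}

\section{Singular surfaces}\label{S:surf}

It remains to prove Propositions~\ref{P:exist} and \ref{P:unique}. Both rest on
the fact that a surface in $Y$ must have large genus to cross $\gamma$ in an
essential way. The group $G$ does not preserve the metric on $\hF$, so we
measure angles by counting vertical rays.

\subsection{Preliminaries}
We mark the cusps and the singular points of $\hF$. In section~\ref{SS:exist}
we may also mark the points corresponding to one further closed orbit. A
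\emph{saddle connection} is a straight segment joining two marked points and
containing no others. Marked points are periodic under the monodromy, so no
saddle connection is vertical.

The geodesic joining two marked points is the unique chain of saddle
connections which makes an angle of at least $\pi$ on both sides at each marked
point it passes. This condition is affinely invariant, so $G$ permutes
geodesics. The \emph{width} of an angle is the number of vertical rays inside
it. An angle of at least $\pi$ has width at least $1$, and an angle of width at
least $2$ exceeds $\pi$. When a geodesic passes through a cusp, just one of its
two angles is finite. We call the width of that angle a \emph{wrap}.

Suppose an embedded disk in $\hF$ or $\Orb$ is bounded by $j$ non-vertical
straight segments. By the Poincar\'e--Hopf theorem, the widths of its $j$
angles add up to
\begin{equation}\label{E:PH}
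j-2-\sum(k_i-2),
\end{equation}
where the $k_i\geq3$ are the numbers of prongs at its interior singularities.

Call a chain of saddle connections in $\Orb$ \emph{taut} if it makes an angle of
at least $\pi$ on both sides at each marked point it passes. A geodesic whose
wraps are at most $n-2$ projects to a taut path.

\begin{lem}\label{L:taut}
A taut path is embedded, and the intersection of two taut paths is connected.
In particular, a taut path is determined by its endpoints.
\end{lem}

\begin{proof}
Otherwise there is an embedded disk in $\Orb$ bounded by one or two pieces of
taut paths. All but at most two of its angles have positive width, so by
\eqref{E:PH} it has no core point in its interior. It therefore lifts to $\hF$,
where it contradicts the uniqueness of geodesics.
\end{proof}

\subsection{Diagrams}\label{SS:diag}
Let $S$ be a disk or a closed oriented surface of positive genus, let $Z$ be a
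nonempty finite subset of its interior, and let $f\colon\pi_1(S-Z)\to G$ be a
homomorphism. Suppose that for each $z\in Z$ we are given a marked point fixed
by the image of a loop around $z$. We call this image the \emph{class} of $z$.
If $S$ is a disk, suppose also that $f(\partial S)$ lies in $\pi_1(F)$ and has
an axis in $\hF$ made of saddle connections.

Triangulate $S$ with vertex set $Z$. If $S$ is a disk, use one more vertex on
$\partial S$, corresponding to a marked point of the axis. In the universal
cover of $S-Z$, each vertex then determines a marked point of $\hF$ and each
edge determines a geodesic, equivariantly. Divide each edge into intervals
corresponding alternately to the marked points and the saddle connections of
its geodesic.

A geodesic triangle in $\hF$ consists of three possibly trivial tails, along
which two sides coincide, attached to a central point or to an embedded
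polygon. In each triangle of $S$, join by a band each pair of saddle connection
intervals which are identified along a tail. If there is a polygon, draw a copy
of it, and join its sides by bands to the remaining saddle connection
intervals. The components of the complement of all the bands and polygons in
$S$ are called \emph{regions}.

Each region $R$ lies over a single marked point, up to the action of $G$. As we
travel along the frontier of $R$, we see a direction at this point. It is
constant along a band, and at a corner of a polygon it sweeps through the angle
of that corner. Let $w(R)$ be the total width of the corners adjacent to $R$,
let $b(R)$ be the number of intervals in which $R$ meets $\partial S$, and put
\[
c(R)=w(R)+b(R)-2\chi(R).
\]
Clearly $c(R)\geq-2$.

\begin{lem}\label{L:GB}
We have $\sum_Rc(R)\leq-2\chi(S)$. Moreover:
\begin{enumerate}
\item If $R$ contains no point of $Z$, then $c(R)\geq0$.
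\item If $R$ lies over a cusp and contains just one point of $Z$, with class
$x\in P$, then $|\nu(x)|$ is at most the sum of $w(R)$ and the wraps along
$R\cap\partial S$.
\end{enumerate}
\end{lem}

\begin{proof}
Counting cells gives
\[
\chi(S)=\sum_R\Bigl(\chi(R)-\frac{b(R)}2\Bigr)+\sum\Bigl(1-\frac j2\Bigr),
\]
where the last sum runs over the polygons and $j$ is the number of sides. By
\eqref{E:PH}, a polygon contributes at most $j-2$ to $\sum w(R)$. This proves
the inequality.

For (1), we need only consider a disk $R$ with $b(R)\leq1$. It meets some edge
in an interval at which the geodesic has an angle of at least $\pi$ on both
sides. If $b(R)=1$, take this interval in $\partial S$. Its endpoints cut the
frontier of $R$ into $2-b(R)$ arcs. Each arc sweeps from the incoming direction
of the geodesic to the outgoing one, so it passes a vertical ray. Thus
$w(R)\geq2-b(R)$.

For (2), note that $f$ maps $\pi_1(R-Z)$ into the stabilizer of the cusp. So the
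values of $\nu$ on the boundary circles of $R$ add up to $\pm\nu(x)$. Each
value is the net number of vertical rays passed in going around that circle.
\end{proof}

We apply this to surfaces mapped into $Y$. Suppose $Z$ starts out as a single
point $z_0$, and that we are given a homomorphism to $\pi_1(Y)$. Representing
it by a map transverse to $\gamma$, we can lift it to $G$ after adding points
$z_1,\dots,z_t$ to $Z$ whose classes are conjugate to nonzero powers of $s$. We
always choose such a lift with $t$ minimal. Then \emph{no region contains two
points of $Z$}. Indeed, an arc joining two such points inside a region has both
ends at the same cusp. Cutting along it merges them into a single point, whose
class is the product of their classes in $P$. One of the two classes was a
power of $s$, so this lowers $t$ without changing the homomorphism to
$\pi_1(Y)$.

\subsection{Proof of Proposition~\ref{P:exist}}\label{SS:exist}
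By Proposition~\ref{P:fix}, $\gamma'$ is conjugate to $o^j$ for some closed
orbit $o$ and some $j\neq0$. Mark the points of $\hF$ corresponding to $o$.
Take $S=\overline{F'}$, with $z_0$ the puncture of $F'$. We have
$\iota(\lambda')=(\gamma')^{\pm p}$, so we may choose the lift described above
so that the class of $z_0$ fixes a marked point corresponding to $o$.

By Lemma~\ref{L:GB}, the region containing $z_i$ has $c(R)\geq n-2$ for each
$i\geq1$, and so
\[
t(n-2)-2\leq4g-4 .
\]
By \eqref{E:n}, $t=0$. Thus $\iota$ is covered by a homomorphism
$f\colon\pi_1(F')\to G$.

The element $f(\lambda')$ is null-homologous in $X$. A nonzero power of a closed
orbit of the suspension flow is not, so $o=\gamma$. After conjugating, we have
$\gamma'=\gamma^j$ and $f(\lambda')=\lambda^{\pm j}$. Applying
Lemma~\ref{L:GB} again gives $|j|m-2\leq4g-4$. Since $j\equiv\pm1\pmod p$ by
Proposition~\ref{P:hom}, it follows that $j=\pm1$. \qed

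\subsection{Simple curves}
For uniqueness we need one more lemma, which we will apply to $K'$.

\begin{lem}\label{L:simple}
A simple closed curve in $F$ which is essential in $\overline F$ is not
homotopic in $Y$ to a power of $\gamma$.
\end{lem}

\begin{proof}
The curve has an axis in $\hF$ made of saddle connections. Its wraps are at most
$m$, since otherwise the axis would cross its translate by a conjugate of
$\lambda$, contradicting simplicity. So it projects to a taut line
$L\subset\Orb$, which is embedded by Lemma~\ref{L:taut}.

A homotopy to a power of $\gamma$ gives a diagram on a disk $S$, in which the
class of $z_0$ lies in $P$. The curve is not peripheral in $X$, so $t\geq1$.
Let $R$ be the region containing $z_1$. If $b(R)\geq2$, an arc in $R$ joining
two of the boundary intervals lifts to the universal cover of $S-z_0$, and
shows that two different marked points along $L$ coincide in $\Orb$. So
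$b(R)\leq1$. By Lemma~\ref{L:GB}(2),
\[
c(R)\geq n-m-2>0 .
\]
The same applies to $z_2,\dots,z_t$. The region containing $z_0$ has $c\geq-2$,
and the others have $c\geq0$. So $\sum c(R)>-2$, contradicting
Lemma~\ref{L:GB}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:unique}}
Fix a triangulation of $S=\overline{F'}$ with the single vertex $z_0$, and
consider the diagram of a lift $f$. The region containing $z_0$ has
$c(R)\geq m-2$, so in this diagram $c(R)\geq0$ for every region.

We claim that each region $R$ over a cusp is a disk. A simple closed curve in
$R-z_0$ is homotopic in $Y$ to a power of $\gamma'$. By Lemmas~\ref{L:hyp} and
\ref{L:simple}, it is inessential in $S$. So if $R$ is not a disk, one of its
boundary circles bounds a disk $D$ outside $R$. Cap $D$ off to a sphere with a
single disk region. The cell count in Lemma~\ref{L:GB} then shows that the
values of $c$ on the regions inside $D$ add up to at most $-2$. This is
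impossible, and the claim follows.

By Lemma~\ref{L:GB}, such a region has $w(R)\leq4g-2$. An edge passing through
it cuts off a subdisk which misses $z_0$, so the wrap of that edge is at most
$w(R)$. Thus all wraps, and the widths of all polygon corners at cusps, are at
most $4g-2\leq n-4$.

We now show that the diagram and its projection to $\Orb$ depend only on
$\iota$. Each edge projects to a taut path whose endpoints are determined by
$\iota$, so the path itself is determined, by Lemma~\ref{L:taut}. Suppose two
sides of a triangle separate at a cusp. The angle between them is a corner of
the polygon or a wrap of the third side, so it has width at most $n-4$, and
their projections separate there as well. Hence the tails can be read off from
the projected edges. By Lemma~\ref{L:taut}, the boundary of each polygon
projects to a simple closed curve. The polygon is immersed in $\Orb$, so it
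maps homeomorphically onto the disk which this curve bounds.

Let $f_0$ and $f_1$ be two lifts, and let $S_0\subset F'$ be the complement of
the regions over cusps. We have shown that $S_0$ is the same for both lifts,
and that they determine the same $\iota$--equivariant map from the universal
cover of $S_0$ to the complement of the core points in $\Orb$. Over that
complement, $\hF\to\Orb$ is a regular covering with group $N$. So the
restrictions of $f_0$ and $f_1$ to $\pi_1(S_0)$ are conjugate by some
$\eta\in N$. The regions we removed are disks, so $\pi_1(S_0)\to\pi_1(F')$ is
onto, and $f_1=\eta f_0\eta^{-1}$.

Finally, $f_0(\lambda')$ and $f_1(\lambda')$ are nontrivial elements of $P$, and
$P$ is malnormal because $K$ is hyperbolic. Hence
$\eta\in P\cap N=\langle s\rangle$. \qed

\end{document}
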